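\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\uuu}{\mathcal{U}}
\newcommand{\fff}{\mathcal{F}}
\newcommand{\ct}{2^{<\nn}}
\newcommand{\con}{\smallfrown}
\newcommand{\sg}{\sigma}

\begin{document}
\title[Operators whose dual has non-separable range]{An elementary proof of
Dodos's theorems on operators whose dual has non-separable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P. Dodos characterized, by their fixing properties, the operators between
separable Banach spaces whose dual has non-separable range. We give a short,
self-contained proof which uses neither descriptive set theory nor compact sets
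of Baire-1 functions.
\end{abstract}

\maketitle


\section{Introduction}

An operator is said to \textit{fix a copy} of a Banach space $E$ when it is an
isomorphism on some subspace isomorphic to $E$. H. P. Rosenthal \cite{Ro1}
proved that an operator on $C[0,1]$ fixes a copy of $C[0,1]$ as soon as its dual
has non-separable range. P. Dodos \cite{D} found what can be said for an
arbitrary separable domain. His answer involves the following notion, modelled
on the space of R. C. James \cite{Ja}. (Operators are bounded and linear, scalars
are real, and the notation for the Cantor tree $\ct$ is explained in \S 2.1.)

\begin{defn} \label{d1}
A family $(x_t)_{t\in\ct}$ in a Banach space $X$ is \emph{topologically
equivalent to the basis of James tree}, or briefly a \emph{JT-family}, if it has
three properties.
\begin{enumerate}
\item[(1)] Listed level by level, each level in lexicographic order, it is a
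seminormalized basic sequence.
\item[(2)] It is weakly null along each infinite antichain.
\item[(3)] Each sequence $(x_{\sg|n})$, $\sg\in 2^\nn$, has a weak* limit in
$X^{**}\setminus X$, and different $\sg$ give different limits.
\end{enumerate}
\end{defn}

The two main results of \cite{D} are the following.

\begin{thm} \label{t2}
For an operator $T:X\to Y$ between separable Banach spaces, where $\ell_1$ does
not embed into $X$, conditions \emph{(i)} and \emph{(ii)} are equivalent.
\begin{enumerate}
\item[(i)] $T^*(Y^*)$ is non-separable.
\item[(ii)] There is a JT-family $(x_t)$ in $X$ such that $(Tx_t)$ is a
JT-family.
\end{enumerate}
\end{thm}

\begin{thm} \label{t3}
For an operator $T:X\to Y$ between separable Banach spaces, where $\ell_1$
embeds into $X$, conditions \emph{(i)} and \emph{(ii)} are equivalent.
\begin{enumerate}
\item[(i)] $T^*(Y^*)$ is non-separable.
\item[(ii)] $T$ fixes a copy of $\ell_1$, or there is a bounded family $(x_t)$
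in $X$ such that $(Tx_t)$ is a JT-family.
\end{enumerate}
\end{thm}

For the identity operator, Theorem \ref{t2} is due to S. A. Argyros, P. Dodos
and V. Kanellopoulos \cite{ADK1,ADK2}. The proof in \cite{D}, the only proof of
the general case that we know of, rests on several deep results: the theory of
compact sets of Baire-1 functions \cite{BFT,OR}, its effective version due to
G. Debs \cite{De}, a theorem on perfect Lusin gaps \cite{DK}, and a Ramsey
theorem for analytic sets of antichains \cite{ADK1,Ka}. The proof given here
needs nothing beyond the Hahn--Banach theorem, weak* compactness and the usual
criterion for a sequence to be basic.

We start from a tree of vectors and functionals in the style of Ch. Stegall
\cite{St}. We then pass to a subtree on which, for every branch, the vectors have
a weak* limit along the branch, a limit from its left and a limit from its right.
Finally we subtract from each vector its right-hand neighbour. Along an antichain
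the two terms have the same limit and cancel, whereas along a branch Stegall's
functionals keep them apart. The second step is the following statement.

\begin{thm} \label{t4}
Let $(x_t)_{t\in\ct}$ be a bounded family in a Banach space $X$, no sequence of
whose members is equivalent to the unit vector basis of $\ell_1$. Then there is a
subtree $E$ such that $(x_{t_n})$ is weakly Cauchy whenever $(t_n)$ is a sequence
in $E$ converging to a point of $2^\nn$ from below, from the left, or from the
right.
\end{thm}

Theorem \ref{t4} is not new. For chains it is due to J. Stern \cite{Ste}, and in
general it follows from \cite[\S 4]{ADK1}; both sources rely on Ramsey theorems
for analytic sets. Stegall's construction and the use of differences also appear
in \cite{ADK1,ADK2}. In particular, \cite{ADK1} finds the compactum associated
with a JT-family inside $\mathcal{K}-\mathcal{K}$, for every non-metrizable
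separable Rosenthal compactum $\mathcal{K}$. Our contribution is an elementary
proof of Theorem \ref{t4}, obtained by adapting to trees Rosenthal's original
argument for the $\ell_1$ theorem \cite{Ro2}, together with the observation that
one explicit subtraction then yields both theorems of Dodos.

Section 2 contains notation and two lemmas. Theorem \ref{t4} is proved in \S 3,
and Theorems \ref{t2} and \ref{t3} in \S 4. Some comments are collected in \S 5.


\section{Background material}

We write $\nn=\{0,1,2,\dots\}$, and $B_X$ is the closed unit ball of $X$.

\subsection{Subtrees of the Cantor tree}

The elements of $\ct$, called \textit{nodes}, are the finite sequences of zeros
and ones; $|t|$ is the length of $t$, and $2^n$ is the set of nodes of length
$n$. For finite or infinite sequences, $s\sqsubseteq t$ means that $t$ extends
$s$, and $s\sqsubset t$ that it does so properly. We write $s\prec t$, or
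$t\succ s$, if $w^{\con}0\sqsubseteq s$ and $w^{\con}1\sqsubseteq t$ for some
node $w$. The initial segment of $\sg$ of length $n$ is $\sg|n$. The sets
$V_s=\{\sg\in 2^\nn: s\sqsubset\sg\}$ form a basis for the topology of $2^\nn$.

A node $t$ and a point $\sg\in 2^\nn$ satisfy $t\,R\,\sg$ for exactly one of the
relations $R\in\{\sqsubset,\prec,\succ\}$, which we call \textit{positions}. We
write $t_n\to\sg$ if each $\sg|k$ is extended by all but finitely many $t_n$. If
moreover $t_n\,R\,\sg$ for all $n$, we write $t_n\to_R\sg$. This is convergence
from below, from the left or from the right, respectively. By compactness, every
infinite set of nodes contains a convergent sequence of distinct nodes.

A \textit{subtree} always means a dyadic one, that is, a set
$D=\{s_t:t\in\ct\}$ of nodes such that $s_{t^{\con}0}$ and $s_{t^{\con}1}$ extend
$s_t$ and $s_{t^{\con}0}\prec s_{t^{\con}1}$ for every $t$. Its \textit{root} is
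$s_\varnothing$. We put $s_\sg=\bigcup_n s_{\sg|n}$ and
$[D]=\{s_\sg:\sg\in 2^\nn\}$. The limit of any convergent sequence in $D$ lies in
$[D]$. The maps $t\mapsto s_t$ and $\sg\mapsto s_\sg$ preserve $\sqsubset$,
$\prec$ and convergence, and the second is a homeomorphism onto $[D]$. This
allows us to identify $D$ with $\ct$ when convenient. The nodes of $D$ extending
a given $s\in D$ form a subtree, called a \textit{cone} of $D$. For subtrees,
$D\prec D'$ means that their roots are so related. We use two simple ways of
building subtrees.
\begin{enumerate}
\item[(T1)] If every extension of a node $r$ has an extension in a set $S$, then
$S$ contains a subtree. Indeed, choose $s_\varnothing\in S$ extending $r$, and
$s_{t^{\con}i}\in S$ extending $s_t^{\con}i$.
\item[(T2)] If $(D_t)_{t\in\ct}$ are subtrees with
$D_{t^{\con}0},D_{t^{\con}1}\subseteq D_t$ and
$D_{t^{\con}0}\prec D_{t^{\con}1}$, then their roots $s_t$ form a subtree, whose
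cone at $s_t$ is contained in $D_t$.
\end{enumerate}

\subsection{A partition lemma}

An \textit{$R$-pair} of a subtree $D$ is a pair $(t,\sg)\in D\times[D]$ with
$t\,R\,\sg$. Every subtree has $R$-pairs for each position $R$. The next lemma
is in the spirit of F. Galvin's partition theorem for pairs
\cite[Theorem 19.7]{Ke}.

\begin{lem} \label{l5}
Let $R$ be a position, $D$ a subtree and $(C_t)_{t\in D}$ open subsets of
$2^\nn$. Suppose that every subtree of $D$ has an $R$-pair $(t,\sg)$ with
$\sg\in C_t$. Then $D$ has a subtree all of whose $R$-pairs $(t,\sg)$ satisfy
$\sg\in C_t$.
\end{lem}

\begin{proof}
Suppose first that $R$ is $\sqsubset$, and identify $D$ with $\ct$. By the
hypothesis applied to cones, every node has extensions $s\sqsubseteq r$ with
$V_r\subseteq C_s$. Choose such nodes $s_t\sqsubseteq r_t$ recursively, with
$s_{t^{\con}i}$ extending $r_t^{\con}i$. If $t\sqsubset\sg$, then
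$s_\sg\in V_{r_t}\subseteq C_{s_t}$, as required.

By symmetry it remains to treat the position $\prec$. Call a subtree
\textit{split} if it has subtrees $F_0\prec F_1$ with $C_t\cap[F_1]=\varnothing$
for all $t\in F_0$. If all subtrees of $D$ were split, then repeated splitting
would give a system $(D_t)$ as in (T2), with $D_{w^{\con}0}\prec D_{w^{\con}1}$
witnessing that $D_w$ is split. Let $s_t$ be the root of $D_t$. If $t\prec\sg$,
then $s_t\in D_{w^{\con}0}$ and $s_\sg\in[D_{w^{\con}1}]$ for some $w$, and so
$s_\sg\notin C_{s_t}$. This contradicts the hypothesis. Hence some subtree of $D$
is not split, and we identify it with $\ct$.

For $r\prec r'$ the set $\{s\sqsupseteq r: C_s\cap V_{r'}=\varnothing\}$ now
contains no subtree. By (T1), it misses a whole cone above $r$. Applying this $k$
times, each time inside the cone just found, we obtain:
\begin{enumerate}
\item[$(*)$] if $r\prec r_j$ for $j=1,\dots,k$, then there is $s\sqsupseteq r$
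such that $C_s$ meets each of $V_{r_1},\dots,V_{r_k}$.
\end{enumerate}
We build $\{s_t:t\in\ct\}$ level by level, using auxiliary nodes $r_t$. Their
initial values are $r_\varnothing=\varnothing$ and $r_{t^{\con}i}=s_t^{\con}i$.
Go through $t\in 2^n$ from left to right. At $t$, use $(*)$ to choose
$s_t\sqsupseteq r_t$ such that $C_{s_t}$ meets $V_{r_{t'}}$ for all $t'\in 2^n$
with $t\prec t'$. Then lengthen these $r_{t'}$ so that
$V_{r_{t'}}\subseteq C_{s_t}$, which is possible since $C_{s_t}$ is open. In the
resulting subtree, $t\prec\sg$ and $|t|=n$ imply
$s_\sg\in V_{s_{\sg|n}}\subseteq C_{s_t}$.
\end{proof}

\subsection{Selection of basic sequences}

We recall the classical lemma of S. Mazur (see \cite[\S 1.a]{LT}) in the form we
need.

\begin{lem} \label{l6}
Let $(y_k)$ be a seminormalized weakly null sequence in a Banach space $Y$, let
$F\subseteq Y$ be a finite-dimensional subspace, and let $\ee>0$. For all large
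$k$ we have $\|y\|\leq(1+\ee)\|y+\lambda y_k\|$ for every $y\in F$ and every
scalar $\lambda$.
\end{lem}

\begin{proof}
Let $c=\inf_k\|y_k\|$, and let $y\in F$ with $\|y\|=1$. If $|\lambda|\geq 2/c$,
then $\|y+\lambda y_k\|\geq 1$. Otherwise
$\|y+\lambda y_k\|\geq 1-\eta-(2/c)\max_{g\in G}|g(y_k)|$, where
$G\subseteq B_{Y^*}$ is a finite set which $(1-\eta)$-norms $F$. Take $\eta$
small and then $k$ large.
\end{proof}


\section{Proof of Theorem \ref{t4}}

Let $\uuu$ be the countable algebra of subsets of $B_{X^*}$ generated by the sets
$\{f: f(x_t)<a\}$ and $\{f: f(x_t)>a\}$, for $t\in\ct$ and rational $a$. A
\textit{test} is a quadruple $q=(R,a,b,U)$, where $R$ is a position, $a<b$ are
rationals and $U\in\uuu$. For a subtree $D$, let $O(D,q)$ be the set of all
$\sg\in[D]$ for which there are $f\in U$ and a sequence $t_n\to_R\sg$ in $D$ such
that
\[ f(x_{t_n})<a \text{ for infinitely many } n \quad\text{and}\quad
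f(x_{t_n})>b \text{ for infinitely many } n. \]
We must find a subtree $E$ with $O(E,q)=\varnothing$ for every test $q$.

Say that $D$ \textit{decides} $q$ if either $O(D,q)=\varnothing$, or
$O(D',q)\neq\varnothing$ for every subtree $D'$ of $D$. Trivially, every subtree
has a subtree deciding $q$. So, enumerating the tests as $(q_n)$, we can choose a
system $(D_t)$ as in (T2) such that $D_t$ decides $q_{|t|}$. Let
$E=\{s_t:t\in\ct\}$ be the subtree of roots. We will show that $E$ is as
required.

For $q=q_n$ define the open set
\[ C(q)=\bigcup\big\{V_{s_t}: t\in 2^n \text{ and }
O(D_t,q)\neq\varnothing\big\}. \]
Every subtree $D$ of $E$ has the following two properties.
\begin{enumerate}
\item[(P1)] $O(D,q)\subseteq C(q)$.
\item[(P2)] If $[D]\subseteq C(q)$, then $O(D,q)\neq\varnothing$.
\end{enumerate}
Indeed, a point $\sg\in O(D,q)$ extends $s_t$ for some $t\in 2^n$. A tail of the
witnessing sequence then lies in $D_t$, so $O(D_t,q)\neq\varnothing$ and
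$\sg\in C(q)$. For (P2), take a cone $D'$ of $D$ lying above some $s_t$ with
$t\in 2^n$, so that $D'\subseteq D_t$. Since $V_{s_t}$ meets $C(q)$, we have
$O(D_t,q)\neq\varnothing$. Since $D_t$ decides $q$, we get
$O(D',q)\neq\varnothing$, and hence $O(D,q)\neq\varnothing$.

Suppose that $O(E,q)\neq\varnothing$ for some test $q$. Its first three entries
$R,a,b$ are fixed from now on, and we write simply $O(D,U)$ and $C(U)$. Put
\[ H^0_t=\{f\in B_{X^*}: f(x_t)<a\}, \qquad H^1_t=\{f\in B_{X^*}: f(x_t)>b\}. \]
Call a finite family $\fff\subseteq\uuu$ \textit{large} if
$\bigcap_{U\in\fff}C(U)\neq\varnothing$. By (P1), the family $\{B_{X^*}\}$ is
large. The members of a large family are non-empty, because
$C(\varnothing)=\varnothing$.

\begin{claim} \label{c7}
If $\fff$ is large, then so is $\{U\cap H^i_t: U\in\fff,\ i\in\{0,1\}\}$ for some
node $t$.
\end{claim}

\begin{proof}
The set $\bigcap_{U\in\fff}C(U)$ is a non-empty union of sets $V_s$ with
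$s\in E$, so it contains $[D]$ for some cone $D$ of $E$. Fix $U\in\fff$ and
$i\in\{0,1\}$, and let $D'$ be any subtree of $D$. By (P2) there is
$\sg\in O(D',U)$, witnessed by some $f\in U$ and $(t_n)$. Choose a term $t$ of
this sequence with $f\in H^i_t$. The same $f$ and $(t_n)$ witness that
$\sg\in O(D',U\cap H^i_t)$. By (P1), we have found an $R$-pair $(t,\sg)$ of $D'$
with
\begin{equation} \label{e1}
\sg\in C(U\cap H^i_t).
\end{equation}
Thus Lemma \ref{l5} applies, in every subtree of $D$, to the open sets
$C_t=C(U\cap H^i_t)$. Applying it successively for each of the finitely many
choices of $U$ and $i$, we reach a subtree whose $R$-pairs satisfy (\ref{e1}) for
all $U$ and $i$. Any one of these pairs proves the claim.
\end{proof}

Starting from $\{B_{X^*}\}$ and iterating Claim \ref{c7}, we obtain nodes
$w_0,w_1,\dots$ such that
$H^{i_0}_{w_0}\cap\dots\cap H^{i_n}_{w_n}\neq\varnothing$ for all $n$ and all
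$i_0,\dots,i_n\in\{0,1\}$. Given scalars $\lambda_0,\dots,\lambda_n$, let $i_k=1$
if $\lambda_k\geq 0$ and $i_k=0$ otherwise. Choose
$f\in\bigcap_{k\leq n}H^{i_k}_{w_k}$ and $f'\in\bigcap_{k\leq n}H^{1-i_k}_{w_k}$.
Then
\[ 2\Big\|\sum_{k\leq n}\lambda_k x_{w_k}\Big\|\geq
\sum_{k\leq n}\lambda_k(f-f')(x_{w_k})\geq(b-a)\sum_{k\leq n}|\lambda_k|. \]
So the bounded sequence $(x_{w_k})$ is equivalent to the unit vector basis of
$\ell_1$. This contradiction proves Theorem \ref{t4}. \qed


\section{Proof of Theorems \ref{t2} and \ref{t3}}

We begin with (ii)$\Rightarrow$(i). If $T$ is an isomorphism on a subspace $X_0$
isomorphic to $\ell_1$, then restriction maps $T^*(Y^*)$ onto the non-separable
space $X_0^*$. The remaining cases are covered by the next lemma, which is also
in \cite{D}, with a proof by Baire category.

\begin{lem} \label{l8}
If $T:X\to Y$ is an operator, $(x_t)$ is bounded and $(Tx_t)$ is a JT-family,
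then $T^*(Y^*)$ is non-separable.
\end{lem}

\begin{proof}
Let $y^{**}_\sg$ be the weak* limit of $(Tx_{\sg|n})$. For $g\in Y^*$ and
$\ee>0$, only finitely many $\sg$ satisfy $|y^{**}_\sg(g)|>\ee$. Otherwise there
would be such points $\sg_k$ converging to some $\tau$ and branching off $\tau$
at strictly increasing levels. Sufficiently long initial segments
$t_k\sqsubset\sg_k$ would then form an antichain with $|g(Tx_{t_k})|>\ee$ for all
$k$, contrary to Definition \ref{d1}(2).

Hence, given any sequence $(g_j)$ in $Y^*$, some $y^{**}_\sg$ vanishes at every
$g_j$. For each $g\in Y^*$ we then have
$|y^{**}_\sg(g)|\leq\sup_t\|x_t\|\cdot\inf_j\|T^*g-T^*g_j\|$. As
$y^{**}_\sg\neq 0$, the sequence $(T^*g_j)$ is not dense in $T^*(Y^*)$.
\end{proof}

For the converse we need a one-sided version of Stegall's construction \cite{St}.

\begin{lem} \label{l9}
Let $X$ be separable and $T:X\to Y$ an operator with $T^*(Y^*)$ non-separable.
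There are $\delta>0$, $(u_t)_{t\in\ct}$ in $B_X$ and $(g_\sg)_{\sg\in 2^\nn}$ in
$B_{Y^*}$ such that
\begin{equation} \label{e2}
g_\sg(Tu_t)\geq 4\delta \ \text{ if } t\sqsubset\sg, \qquad
|g_\sg(Tu_t)|\leq\delta \ \text{ if } \sg\prec t.
\end{equation}
\end{lem}

\begin{proof}
For some $\delta>0$ there is an uncountable set $S\subseteq T^*(B_{Y^*})$ whose
points are at mutual distance at least $9\delta$. We give $S$ the weak* topology,
which has a countable base because $X$ is separable. After deleting countably
many points, we may assume that every non-empty open subset of $S$ is
uncountable.

Let $F$ be a finite-dimensional subspace of $X^*$. Only finitely many $f\in S$
satisfy $\mathrm{dist}(f,F)\leq 4\delta$, since their nearest points in $F$ form
a bounded $\delta$-separated set. Also, by the Hahn--Banach theorem,
$\mathrm{dist}(f,F)$ is the norm of $f$ on the common kernel of $F$.
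Consequently, every non-empty open subset of $S$ contains an $f$ for which there
is $u\in B_X$, annihilated by $F$, with $f(u)>4\delta$.

We now choose vectors $u_t\in B_X$, open sets $W_t\subseteq S$ and points
$f_t\in W_t$, level by level. Write $W^-_t=W_{t|(|t|-1)}$, and
$W^-_\varnothing=S$. Going through $t\in 2^n$ from left to right, choose
$f_t\in W^-_t$ and $u_t\in B_X$ such that $f_t(u_t)>4\delta$ and $f_s(u_t)=0$ for
all $s\in 2^n$ with $s\prec t$. Then put, for $s\in 2^n$,
\[ W_s=\big\{f\in W^-_s: f(u_s)>4\delta, \text{ and } |f(u_t)|<\delta
\text{ for all } t\in 2^n \text{ with } s\prec t\big\}. \]
As $T^*(B_{Y^*})$ is weak* compact, each sequence $(f_{\sg|n})$ has a weak*
cluster point $T^*g_\sg$ with $g_\sg\in B_{Y^*}$. This point lies in the weak*
closure of every $W_{\sg|n}$, which gives (\ref{e2}).
\end{proof}

The implication (i)$\Rightarrow$(ii) of both theorems is contained in the
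following proposition. For Theorem \ref{t2}, let $A$ be the identity of $X$ and
$B=T$. For Theorem \ref{t3}, if $T$ fixes no copy of $\ell_1$, let $A=T$ and let
$B$ be the identity of $Y$.

\begin{prop} \label{p10}
Let $X$ be separable, let $A:X\to Z$ and $B:Z\to Y$ be operators, and put $T=BA$.
If $A$ fixes no copy of $\ell_1$ and $T^*(Y^*)$ is non-separable, then there is a
bounded family $(x_t)_{t\in\ct}$ in $X$ such that $(Ax_t)$ and $(Tx_t)$ are both
JT-families.
\end{prop}

\begin{proof}
Take $\delta$, $(u_t)$ and $(g_\sg)$ from Lemma \ref{l9}. If a sequence
$(Au_{t_n})$ were equivalent to the unit vector basis of $\ell_1$, then so would
be the bounded sequence $(u_{t_n})$, and $A$ would fix a copy of $\ell_1$. Hence
Theorem \ref{t4} applies to $(Au_t)$. We identify the resulting subtree with
$\ct$. This preserves (\ref{e2}), and in addition
\begin{equation} \label{e3}
(Au_{t_n}) \text{ is weakly Cauchy whenever } t_n\to_R\sg
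\text{ for some } R \text{ and } \sg.
\end{equation}

For a finite or infinite sequence $t$, let $\bar t=(0,t(0),0,t(1),\dots)$ be
obtained by inserting a zero before each of its terms. Define
\[ z_t=u_{\bar t^{\con}0}-u_{\bar t^{\con}1} \quad (t\in\ct)
\qquad\text{and}\qquad h_\sg=g_{\bar\sg} \quad (\sg\in 2^\nn). \]
If $t\sqsubset\sg$, then $\bar t^{\con}0\sqsubset\bar\sg$ and
$\bar t^{\con}1\succ\bar\sg$. If instead $t\,R\,\sg$ with $R\in\{\prec,\succ\}$,
then both $\bar t^{\con}0$ and $\bar t^{\con}1$ are in position $R$ relative to
$\bar\sg$. Moreover, $t_n\to\sg$ implies $\bar t_n^{\con}i\to\bar\sg$ for
$i=0,1$. These remarks yield three properties.
\begin{enumerate}
\item[(a)] $h_\sg(Tz_t)\geq 3\delta$ if $t\sqsubset\sg$, and
$|h_\sg(Tz_t)|\leq 2\delta$ if $\sg\prec t$.
\item[(b)] $(Az_{\sg|n})$ is weakly Cauchy for every $\sg\in 2^\nn$.
\item[(c)] $(Az_t)$ is weakly null along every infinite antichain.
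\end{enumerate}
Property (a) follows from (\ref{e2}). Property (b) holds because, by (\ref{e3}),
$(Az_{\sg|n})$ is the difference of two weakly Cauchy sequences. For (c), it
suffices to find a weakly null subsequence inside each infinite antichain. The
antichain contains a sequence of distinct nodes converging to some $\sg$, and at
most one of them is an initial segment of $\sg$. So it contains a sequence
$t_n\to_R\sg$ with $R\in\{\prec,\succ\}$. The interlaced sequence
\[ \bar t_0^{\con}0,\ \ \bar t_0^{\con}1,\ \ \bar t_1^{\con}0,\ \
\bar t_1^{\con}1,\ \dots \]
converges to $\bar\sg$ in the single position $R$. By (\ref{e3}), the differences
$Az_{t_n}$ tend weakly to zero.

Since $T=BA$, properties (b) and (c) hold for $(Tz_t)$ as well. By (a), both
$(Az_t)$ and $(Tz_t)$ are seminormalized. Now list $\ct$ as $(t_n)$ in the order
of Definition \ref{d1}(1), and choose a subtree $\{s_t:t\in\ct\}$ in this order,
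starting with $s_\varnothing=\varnothing$. Suppose that $t_n=w^{\con}i$. There is
an infinite antichain of extensions of $s_w^{\con}i$. By (c) and Lemma \ref{l6},
it contains a node $s_{t_n}$ such that, for both $L=A$ and $L=T$,
\[ \|y\|\leq(1+2^{-n})\,\|y+\lambda Lz_{s_{t_n}}\| \quad\text{for all }
y\in\mathrm{span}\{Lz_{s_{t_k}}:k<n\} \text{ and all } \lambda. \]
Put $x_t=z_{s_t}$, so that $\|x_t\|\leq 2$.

Let $(y_t)$ be either $(Ax_t)$ or $(Tx_t)$, and let $\phi_\sg$ be $B^*h_{s_\sg}$
or $h_{s_\sg}$, respectively. As $\prod_n(1+2^{-n})<\infty$, the family $(y_t)$
satisfies Definition \ref{d1}(1). By (c), it satisfies (2). By (b), each sequence
$(y_{\sg|n})$ has a weak* limit $y^{**}_\sg$ in the bidual, and by (a),
\[ y^{**}_\sg(\phi_\sg)\geq 3\delta, \qquad
|y^{**}_\tau(\phi_\sg)|\leq 2\delta \ \text{ whenever } \sg\prec\tau. \]
So these limits are non-zero and pairwise distinct. None of them belongs to the
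space itself, because a basic sequence cannot have a non-zero weak limit. Thus
(3) holds too, and $(y_t)$ is a JT-family.
\end{proof}

This completes the proof of Theorems \ref{t2} and \ref{t3}.


\section{Comments}

\subsection{ }

The separability of $Y$ was never used, and neither was the assumption in Theorem
\ref{t3} that $\ell_1$ embeds into $X$. The separability of $X$ entered only in
Lemma \ref{l9}.

\subsection{ }

The proof also works for complex scalars, once the one-sided inequalities for
functionals are imposed on their real parts. Only the end of \S 3 needs another
argument. By weak* compactness of $B_{X^*}$, every subsequence of $(x_{w_k})$
admits a functional whose real part is alternately at most $a$ and at least $b$
on it. So $(x_{w_k})$ has no weakly Cauchy subsequence. By a theorem of L. E. Dor
\cite{Dor}, a bounded sequence with this property has a subsequence equivalent to
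the unit vector basis of complex $\ell_1$.


\end{document}
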